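\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\def\Cbbd{\mathbb{C}}
\def\Fbbd{\mathbb{F}}
\def\Hbbd{\mathbb{H}}
\def\Rbbd{\mathbb{R}}
\def\Tbbd{\mathbb{T}}
\def\Bcal{\mathcal{B}}
\def\Jcal{\mathcal{J}}
\def\Vcal{\mathcal{V}}
\def\Xcal{\mathcal{X}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\bz{\mathbf{z}}
\def\bm{\mathbf{m}}
\def\Gr{\mathrm{Gr}}
\def\Jac{\mathrm{Jac}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\def\eop{\hfill\rule{2mm}{2mm}\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}
\title[Product formulae for Jack polynomials]
{Grassmannian integrals and positive product formulae for Jack polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interpolating between the complex and the quaternionic Grassmannians we obtain
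positive product formulae for Jack polynomials $P_\lambda^{(1/g)}$, valid for
every $g>0$. One argument of the product has two distinct eigenvalues, and the
eigenvalue multiplicities of the pair belong to one of four families, each of
them infinite in the number of variables. This proves the positivity conjecture
for the $\beta$-products and $\beta$-sums of such spectra, for all $\beta=2g>0$.
In three of the families the interpolating measure is infinite for
$g\le\frac12$, and positivity is recovered from the monotonicity of an elliptic
integral. The conjecture for arbitrary spectra is not settled here.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}
\noindent
The spherical functions of a symmetric space satisfy a product formula with a
positive measure. For matrices over the real numbers, the complex numbers and
the quaternions the polynomial spherical functions are the normalised Jack
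polynomials
\begin{equation}
\Omega_\lambda(\bx)=\frac{P_\lambda^{(1/g)}(x_1,\dots,x_n)}{P_\lambda^{(1/g)}(1,\dots,1)}
\end{equation}
with $g=\frac12$, $1$ and $2$, respectively. The formula reads
\begin{equation}
\Omega_\lambda(\bx)\,\Omega_\lambda(\by)=\int\Omega_\lambda(\bz)\,d\mu_{\bx,\by}(\bz)
\qquad\forall\lambda,
\label{prod}
\end{equation}
where $\mu_{\bx,\by}$ is the law of the spectrum of a product of two independent
invariant random matrices with spectra $\bx$ and $\by$. For any other $g>0$ the
relation \eqref{prod} still defines a linear functional on symmetric
polynomials. The {\it positivity conjecture} asserts that this functional is
given by a probability measure. It was formulated for Bessel functions by
R\"osler \cite{R}, for hypergeometric functions by R\"osler and Voit \cite{RV},
and in terms of sums and products of random matrices at the Dyson index
$\beta=2g$ by Gorin and Marcus \cite{GM}. Its discrete counterpart is Stanley's
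conjecture on the structure constants of Jack polynomials \cite{Sta}. The
background is surveyed in \cite{RV2}.

Besides the values of $g$ coming from symmetric spaces and the classical case
$n=2$, the conjecture is known for $\bx=(s,1,\dots,1)$. The measure is then the
kernel of the $Q$-operator of Kuznetsov, Mangazeev and Sklyanin \cite{KMS},
which is an image of the Dirichlet distribution. The product of two projections
leads to the familiar $\beta$-Jacobi ensemble. Recently, Mergny \cite{Mer} has
proved the limiting form of the conjecture in which $n\to\infty$ and $gn$ has a
finite limit, and McSwiggen and Sahi \cite{MS} have proved the related
positivity of the trigonometric intertwining operator. Neither of these results
gives \eqref{prod} for finite $n$.

In the present paper, we study the arguments
\begin{equation}
\bx=(\underbrace{s,\dots,s}_{r},1,\dots,1),\qquad
\by=(\underbrace{y_1,\dots,y_1}_{m_1},\dots,\underbrace{y_l,\dots,y_l}_{m_l}),
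\label{xy}
\end{equation}
where $1\le r\le n-1$. We prove the conjecture for {\it every} $g>0$ when $r$ and
$\bm=(m_1,\dots,m_l)$ belong to one of the following families:
\begin{enumerate}
\item[(A)] $\bm=(m_1,1,m_3)$ with $m_1\ge0$, $m_3\ge1$, and $r$ is arbitrary;
\item[(B)] $\bm=(m_1,m_2,m_3)$ with all $m_i\ge2$, and $r=3$ or $r=n-3$;
\item[(C)] $\bm=(1,1,1,n-3)$ and $2\le r\le n-2$;
\item[(D)] $\bm=(2,2,n-4)$ and $3\le r\le n-3$.
\end{enumerate}
The values $y_i$ are allowed to coincide. In particular, for $r=3$ the families
(A) and (B) cover every $\by$ with at most three distinct entries. Apart from the
special cases listed above, we have not found these results in the literature.
They are a partial solution only, and the obstacle to treating arbitrary spectra
is explained in Section \ref{discuss}.

The proof starts from a first order differential equation in $s$ which
characterises the product formula. It is a restriction of the trigonometric
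Knizhnik--Zamolodchikov equation of Cherednik \cite{Ch} and Matsuo \cite{Mat}.
For $g=1$ and $g=2$ it follows from an integration by parts on the complex and
the quaternionic Grassmannian. In the four families the two Grassmannians have
the same space of orbits under the centraliser of $\by$. Since the equation is
affine in $g$, a weighted geometric mean of the two invariant measures solves it
for other $g$. A one-parameter family of measures of this kind was introduced
for the $3\times3$ unistochastic matrices by Dunkl and \.Zyczkowski \cite{DZ},
and their measures occur in our families (B)--(D).

The plan of the paper is as follows. In Section \ref{jack} we recall the
required properties of Jack polynomials and reduce the product formula to the
differential equation. Section \ref{meas} describes the measures from which all
our formulae are built. In Section \ref{grass} we prove the interpolation
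theorem. In Section \ref{fam} we apply it to the four families, and in
Section \ref{small} we extend the result to small $g$. Section \ref{bessel}
deals with sums of matrices.

\section{Jack polynomials}\label{jack}
\noindent
Throughout the paper $g>0$. Jack polynomials $P_\lambda^{(1/g)}$, labelled by
partitions with at most $n$ parts, form a homogeneous basis of the symmetric
polynomials in $n$ variables. The coefficients of $\Omega_\lambda$ are rational
in $g$ and have no poles for $g>0$ \cite{Mac,Sta}. For a matrix $M$ we write
$\Omega_\lambda(M)$ for the value of $\Omega_\lambda$ at the eigenvalues of $M$.

Let $s_{ij}$ be the transposition of $z_i$ and $z_j$, and let
\begin{equation}
D_i=z_i\frac{\partial}{\partial z_i}
+\frac g2\sum_{j\ne i}\frac{z_i+z_j}{z_i-z_j}\,(1-s_{ij}).
\end{equation}
The commuting Cherednik operators differ from the $D_i$ by elements of the group
algebra of $S_n$. The symmetric polynomials in the Cherednik operators commute
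with $S_n$, and their joint eigenspaces among the symmetric polynomials are the
lines spanned by the $\Omega_\lambda$ (see \cite{Op,KS}). We shall use the
following consequence: {\it if an operator in the algebra generated by the $D_i$
and $S_n$ sends $\Omega_\lambda$ to a symmetric polynomial, then that polynomial
is a multiple of $\Omega_\lambda$}.

Let $\Vcal=\Rbbd[\bz]^{S_r\times S_{n-r}}$. This space is preserved by the
operators
\begin{equation}
L=\sum_{i\le r<j}(1-s_{ij}),\qquad
D=\sum_{i\le r}z_i\frac{\partial}{\partial z_i}
+\frac g2\sum_{i\le r<j}\frac{z_i+z_j}{z_i-z_j}\,(1-s_{ij}),
\label{LD}
\end{equation}
and $D=D_1+\dots+D_r$ on $\Vcal$. Denote by $\bx(t)$ the point $\bx$ in
\eqref{xy} with $s=e^t$.

\begin{prop}\label{ode}
Let $u_t$ be linear functionals on $\Vcal$ such that $u_t(\varphi)$ is analytic
in $t\in\Rbbd$ for each $\varphi$. Suppose that $u_0(f)=f(\by)$ for all symmetric
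$f$, and that
\begin{equation}
\frac{d}{dt}\,u_t(\varphi)=u_t(D\varphi)-\frac g2\coth\frac t2\;u_t(L\varphi),
\qquad\varphi\in\Vcal,\quad t\ne0.
\label{KZ}
\end{equation}
Then $u_t(\Omega_\lambda)=\Omega_\lambda(\bx(t))\,\Omega_\lambda(\by)$.
\end{prop}

{\bf Proof.}
We work in the finite-dimensional component of $\Vcal$ of degree $|\lambda|$.
For the scalar product in which the monomials are orthonormal, $L$ is
self-adjoint and non-negative. Its kernel consists of the symmetric polynomials,
and the orthogonal projection on the kernel is the symmetrisation $\Sigma$.

Substitute $u_t=\sum_{j\ge0}t^ju^{(j)}$ into \eqref{KZ}. The coefficient of
$t^{-1}$ gives $u_0\circ L=0$, whence $u_0(\varphi)=(\Sigma\varphi)(\by)$. For
$j\ge1$ the coefficient of $t^{j-1}$ expresses $u^{(j)}\circ(j+gL)$ through the
preceding $u^{(i)}$ composed with $D$ and $L$. The inverse of $j+gL$ exists and
is a polynomial in $L$. Hence $u^{(j)}=u_0\circ C_j$, where $C_j$ is a
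non-commutative polynomial in $D$ and $L$ which does not depend on the solution.
By the property quoted above, $\Sigma C_j\Omega_\lambda=c_j\Omega_\lambda$, so
that $u^{(j)}(\Omega_\lambda)=c_j\Omega_\lambda(\by)$.

It follows from \eqref{LD} that the functional $\varphi\mapsto\varphi(\bx(t))$
is itself a solution of \eqref{KZ}, with $\by=(1,\dots,1)$. Therefore
$\sum_jc_jt^j=\Omega_\lambda(\bx(t))$.
\eop

\section{Jacobi, Dirichlet and unistochastic measures}\label{meas}
\noindent
Let $\Fbbd$ be $\Cbbd$ or $\Hbbd$, and put $g_\Cbbd=1$, $g_\Hbbd=2$. Denote by
$U(n,\Fbbd)$ the unitary group over $\Fbbd$, and by $\Gr(\Fbbd)$ the Grassmannian
of orthogonal projections of rank $r$ in $\Fbbd^n$. Both carry invariant
probability measures, to which the word `random' will refer.

We need two standard distributions \cite[Ch.~3 and 4]{For}. In both of them
$g=g_\Fbbd$. The $k\times k$ corner of a random projection has $\max(k-r,0)$
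eigenvalues $0$ and $\max(k+r-n,0)$ eigenvalues $1$. Its other eigenvalues have
a density proportional to
\begin{equation}
\prod_i t_i^{\,g(|k-r|+1)-1}(1-t_i)^{g(|n-k-r|+1)-1}\prod_{i<j}|t_i-t_j|^{2g},
\qquad 0<t_i<1.
\label{jacobi}
\end{equation}
We denote the law of the ordered spectrum by $\Jac_g(n,k,r)$. Next, the squared
lengths of the components of a random unit vector in an orthogonal sum of
subspaces of dimensions $k_i$ have the Dirichlet density, proportional to
\begin{equation}
\prod_i\xi_i^{\,gk_i-1},\qquad \xi_i>0,\quad\sum_i\xi_i=1.
\label{dirichlet}
\end{equation}
The integrals of \eqref{jacobi} and \eqref{dirichlet} converge, and are
holomorphic in $g$, for $\Re g>0$.

The third distribution lives on the four-dimensional polytope of doubly
stochastic $3\times3$ matrices $B$. Define
\begin{equation}
h(B)=2(q_1q_2+q_2q_3+q_3q_1)-q_1^2-q_2^2-q_3^2,\qquad q_j=B_{1j}B_{2j},
\label{heron}
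\end{equation}
and let $\Bcal$ be the part of the polytope where $h>0$. The measures
$h^{g-3/2}dB$ on $\Bcal$ are those of \cite{DZ}. We include the proofs of the
properties that we use.

\begin{prop}\label{uni}
Let $U\in U(3,\Fbbd)$ be random and $B_{ij}=|U_{ij}|^2$. Then $B$ has a density
proportional to $h^{g_\Fbbd-3/2}$ on $\Bcal$. For $\Fbbd=\Hbbd$ a matrix
$B\in\Bcal$ determines $U$ up to left and right diagonal unitary factors.
Moreover, for $g>\frac12$,
\begin{equation}
\int_\Bcal h^{g-3/2}\,dB=\mathrm{const}\cdot4^g\,
\mathrm{B}(g,g)^2\,\mathrm{B}(g,2g)\,\frac{\Gamma(g-\frac12)}{\Gamma(g)}\,,
\label{mass}
\end{equation}
where $\mathrm B$ is the beta function and the constant does not depend on $g$.
\end{prop}

The pole of \eqref{mass} at $g=\frac12$ will be removed with the help of the
next statement.

\begin{prop}\label{cubic}
Let $h(\tau)$ be a real polynomial of degree at most $3$ which is positive on a
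bounded interval $I$ and vanishes at its ends. Put $h_*=\max_Ih$. Then there is a
positive measure $\nu$ on $(0,h_*]$ such that
\begin{equation}
\frac{\sqrt\pi\,\Gamma(g)}{\Gamma(g-\frac12)}\int_Ih(\tau)^{g-3/2}\,d\tau
=\int u^{g-1}\,d\nu(u)\qquad\forall g>1.
\label{mellin}
\end{equation}
\end{prop}

{\bf Proof of Proposition \ref{uni}.}
Let $g=g_\Fbbd$, and let $a$ and $b$ be the first two rows of $U$. Their law is
proportional to
\[
\delta(|a|^2-1)\,\delta(|b|^2-1)\,\delta(\eta_1+\eta_2+\eta_3)\,da\,db,
\qquad\eta_j=a_j\overline{b_j}.
\]
Note that $|\eta_j|^2=q_j$. The substitution $b\mapsto\eta$ contributes the
factor $\prod_jB_{1j}^{-g}$, and polar coordinates for $a$ contribute
$\prod_jB_{1j}^{g-1}dB_{1j}$. The Gram determinant of
$\eta_1,\eta_2\in\Rbbd^{2g}$ equals $h/4$, so the image of $d\eta_1d\eta_2$ is
proportional to $h^{g-3/2}dq_1dq_2dq_3$. As $dq_j=B_{1j}dB_{2j}$, the powers of
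$B_{1j}$ cancel. This proves the first assertion.

For the second one, make the row $a$ positive by a right diagonal factor. The
numbers $q_j$ determine the triangle $(\eta_1,\eta_2,\eta_3)$ in $\Hbbd$ up to a
rotation, and each rotation has the form $\eta\mapsto c\eta c'$ with
$|c|=|c'|=1$. It is induced by multiplying the two rows on the left by unit
quaternions. The third row is determined by the first two up to a left factor.

Finally, for $\Fbbd=\Cbbd$ we have $h=4\Jcal^2$, where
$\Jcal=\Im(\eta_1\overline{\eta_2})$ is the Jarlskog invariant \cite{Jar}. In the
standard Euler angles on $U(3)$,
\[
\Jcal^2=\sigma_1(1-\sigma_1)\,\sigma_2(1-\sigma_2)\,\sigma_3(1-\sigma_3)^2\sin^2\delta.
\]
Here the four variables are independent, $\sigma_1$, $\sigma_2$ and $\delta$ are
uniform, and $\sigma_3$ has the density $2(1-\sigma_3)$. The integral
\eqref{mass} is a constant multiple of the mean value of $(4\Jcal^2)^{g-1}$,
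which is a product of beta integrals.
\eop

The value of $\Jcal^2$ does not depend on the pair of rows used to define it, so
the same is true of the polynomial $h$. If one of the $q_j$ vanishes, then
$h\le0$. It follows that $h\le0$ on the whole boundary of the polytope.
Consequently, $\Bcal$ is open and $h$ vanishes on its boundary.
\medskip

{\bf Proof of Proposition \ref{cubic}.}
The maximum of $h$ is non-degenerate and is its only critical point in $I$.
After a shift of the variable,
\[
h=h_*-A\sigma^2,\qquad\sigma=\tau\sqrt{1-c\tau},\qquad A>0,
\]
and $\sigma$ maps $I$ monotonically onto $|\sigma|<\sqrt{h_*/A}$. Lagrange's
inversion formula gives
\begin{equation}
\tau'(\sigma)=\sum_{j\ge0}
\frac{\Gamma\bigl(\frac{3j+1}2\bigr)}{\Gamma\bigl(\frac{j+1}2\bigr)\,j!}\,(c\sigma)^j.
\label{lagr}
\end{equation}
The radius of convergence is $2/(3\sqrt3\,|c|)$. This is the modulus of the
critical value of $\sigma(\tau)$, and so it is at least $\sqrt{h_*/A}$. For
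$0<u<h_*$ consider the elliptic integral
\[
\alpha(u)=\int_{I\cap\{h>u\}}\frac{d\tau}{\sqrt{h-u}}
=\frac1{\sqrt A}\int_{-1}^1\tau'\Bigl(v\sqrt{(h_*-u)/A}\Bigr)\frac{dv}{\sqrt{1-v^2}}\,,
\]
and put $\alpha(u)=0$ for $u\ge h_*$. Only the even terms of \eqref{lagr}
contribute, and their coefficients are non-negative. Thus $\alpha$ is
non-increasing, and $\alpha(u)=\nu((u,\infty))$ defines a positive measure $\nu$.
By Fubini's theorem,
\[
\int u^{g-1}d\nu=(g-1)\int_0^\infty u^{g-2}\alpha(u)\,du
=(g-1)\,\mathrm{B}(g-1,\tfrac12)\int_Ih^{g-3/2}d\tau,
\]
which is \eqref{mellin}.
\eop

\section{Interpolation between Grassmannians}\label{grass}
\noindent
In this section $r$ and $\bm$ are arbitrary. The matrix $Y=\diag(\by)$ with real
entries commutes with the group $K=\prod_iU(m_i,\Hbbd)$. Consider the compact
orbit space $\Xcal=\Gr(\Hbbd)/K$. Let $\mu_1$ and $\mu_2$ be the images in
$\Xcal$ of the invariant measures on $\Gr(\Cbbd)\subset\Gr(\Hbbd)$ and on
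$\Gr(\Hbbd)$, respectively.

\begin{theo}\label{interp}
Suppose that $\mu_2=w\mu_1$ for a function $w>0$, and let $g>0$ be such that
$N_g=\int w^{g-1}d\mu_1$ is finite. Then for all complex $s,y_1,\dots,y_l$ and all
$\lambda$,
\begin{equation}
\Omega_\lambda(\bx)\,\Omega_\lambda(\by)=\frac1{N_g}\int_{\Gr(\Cbbd)}
\Omega_\lambda(XY)\,w(\Pi)^{g-1}\,d\Pi,\qquad X=1+(s-1)\Pi.
\label{model}
\end{equation}
\end{theo}

The idea of the proof is to extend the right hand side of \eqref{model} to
$\Vcal$ and to verify \eqref{KZ}. The required pointwise identity is established
in Proposition \ref{diverg}. It is a radial part formula of the type studied by
Oda \cite{Oda}, and we prove it directly.

The determinant of a Hermitian matrix over $\Hbbd$ is understood as the product
of its eigenvalues. It is a polynomial in the entries, and it obeys the usual
rules for differentiation and for Schur complements \cite{Asl,FK}. We use the
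scalar product $\langle A,B\rangle=\Re\tr(A^*B)$ and the induced metric on
$\Gr(\Fbbd)$.

Let $Z$ be a Hermitian matrix with distinct eigenvalues $z_1,\dots,z_n$. For an
$r$-element set $J\subset\{1,\dots,n\}$ let $p_J=\det\Pi_{JJ}$ be the principal
minor of $\Pi\in\Gr(\Fbbd)$ in an orthonormal eigenbasis of $Z$. For
$\varphi\in\Vcal$ define
\begin{equation}
\Phi_\varphi(\Pi,Z)=\sum_Jp_J\,\varphi_J,\qquad\varphi_J=\varphi(\bz_J,\bz_{J^c}).
\end{equation}
The space $\Vcal$ is spanned by the products $f(\bz)\,q(z_1)\cdots q(z_r)$, where
$f$ is symmetric and $q$ is a polynomial in one variable. Write $\Pi=VV^*$, where
$V$ has $r$ orthonormal columns. For such a product the Cauchy--Binet formula
gives $\Phi_\varphi=f(Z)\det(V^*q(Z)V)$. Hence $\Phi_\varphi$ extends to a smooth
function of $(\Pi,Z)$ which is polynomial in $Z$. It is invariant under
simultaneous conjugation, and $\Phi_f=f(Z)$ for symmetric $f$.

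Let $W(\Pi,Z)$ be the gradient of $\Phi_\varphi$ with respect to $\Pi$. Assume
that all $y_i>0$, and define
\begin{equation}
Z(t,\Pi)=e^{t\Pi/2}\,Y\,e^{t\Pi/2},\qquad v(\Pi)=W(\Pi,Z(t,\Pi)).
\end{equation}
For fixed $t$ and $\varphi$, $v$ is a smooth vector field on $\Gr(\Fbbd)$.

\begin{prop}\label{diverg}
For $g=g_\Fbbd$,
\begin{equation}
\dv v=4\sinh\frac t2\,\Bigl(\Phi_{D\varphi}-\frac{\partial}{\partial t}\Phi_\varphi\Bigr)
-2g\cosh\frac t2\;\Phi_{L\varphi},
\label{divv}
\end{equation}
where all functions are evaluated at $(\Pi,Z(t,\Pi))$.
\end{prop}

{\bf Proof.}
Let $S$ be a tangent vector at $\Pi$, that is a Hermitian matrix with
$\Pi S\Pi=(1-\Pi)S(1-\Pi)=0$, and let $E=S\Pi-\Pi S$. Then
$e^{\tau E}\Pi e^{-\tau E}$ is the geodesic with the velocity $S$. Differentiating
$e^{t\Pi/2}=1+(e^{t/2}-1)\Pi$, we find that the derivative of $Z(t,\Pi)$ along $S$
equals
\[
\sinh\tfrac t2\;\{S,Z\}+(1-\cosh\tfrac t2)\,[E,Z],\qquad\{S,Z\}=SZ+ZS.
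\]
By the invariance of $\Phi_\varphi$, conjugating $Z$ by $e^{\tau E}$ has the same
effect as conjugating $\Pi$ by $e^{-\tau E}$. Therefore
\begin{equation}
\dv v=\cosh\tfrac t2\;\Delta\Phi_\varphi+\sinh\tfrac t2\;T,\qquad
T=\sum_S\bigl\langle\partial_ZW[\{S,Z\}],S\bigr\rangle.
\label{split}
\end{equation}
Here $\Delta$ is the Laplacian in $\Pi$ for fixed $Z$, $\partial_Z$ is the
derivative in $Z$ for fixed $\Pi$, and $S$ runs over an orthonormal basis of the
tangent space. Since $W$ is tangent, we may let $S$ run over an orthonormal basis
of {\it all} Hermitian matrices instead. We shall show that, for all $\Pi$ and
$Z$,
\begin{equation}
\Delta\Phi_\varphi=-2g\,\Phi_{L\varphi},\qquad
T=4\Phi_{D\varphi}-2\,\partial_Z\Phi_\varphi[\{\Pi,Z\}].
\label{two}
\end{equation}
As $\partial Z/\partial t=\frac12\{\Pi,Z\}$, this will prove \eqref{divv}. By
continuity and invariance, we may assume that $Z$ is diagonal with distinct
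entries and that all $p_J\ne0$.

For $j\in J$ and $k\notin J$ put $R=J\setminus\{j\}$ and $J'=R\cup\{k\}$. On the
coordinate plane $N=\{j,k\}$ consider the Hermitian matrix
\[
C=\det\Pi_{RR}\,\bigl(\Pi_{NN}-\Pi_{NR}\Pi_{RR}^{-1}\Pi_{RN}\bigr).
\]
Its diagonal entries are $p_J$ and $p_{J'}$, and a rotation of the plane $N$
conjugates it.

The Laplacian is the sum of the second derivatives along an orthonormal basis of
skew-Hermitian matrices. Take the basis adapted to the coordinate planes. Only
the planes $N$ as above affect $p_J$. Each of them carries $2g$ basis elements,
which generate rotations through the angle $\tau/\sqrt2$, and each of these
contributes $p_{J'}-p_J$. Summation gives the first formula in \eqref{two}.

To find $T$, let $M_J$ be the matrix $p_J\Pi_{JJ}^{-1}$ padded with zeros. The
derivative of $p_J$ along $S$ is $\langle M_J,S\rangle$. Since $\Pi$ has rank $r$,
we have $\Pi M_J\Pi=p_J\Pi$, and the projection on the tangent space gives
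\begin{equation}
W=\sum_J\varphi_J\,(\Pi M_J+M_J\Pi)-2\,\Phi_\varphi\,\Pi.
\label{grad}
\end{equation}
The last term of \eqref{grad} produces the last term of \eqref{two}. It remains
to treat the sum over $J$.

If $S$ is the $j$th diagonal matrix unit, then $z_j$ varies at the rate $2z_j$
and the eigenvectors are fixed. The $(j,j)$ entry of $\Pi M_J+M_J\Pi$ is $2p_J$
for $j\in J$ and $0$ otherwise. So the diagonal $S$ contribute
\begin{equation}
4\sum_Jp_J\sum_{j\in J}z_j\frac{\partial\varphi_J}{\partial z_j}\,.
\label{part1}
\end{equation}
Now let $S$ be one of the $2g$ off-diagonal basis elements in the plane
$N=\{j,k\}$, so that $S^2=\frac12$ on $N$. The eigenvalues are stationary. The
$j$th eigenprojection $Q_j$ of $Z$ varies at the rate $c_{jk}S$, where
$c_{jk}=(z_j+z_k)/(z_j-z_k)$, and $Q_k$ varies at the opposite rate. The matrix
$M_J$ depends on $Z$ only through $\sum_{i\in J}Q_i$, so we may assume that
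$j\in J$ and $k\notin J$. Block inversion of $\Pi_{JJ}$ shows that the compression
of $\Pi M_J$ to $N$ is $CQ_j$, and this remains true while $Q_j$ rotates in $N$.
The contribution of $J$ and $S$ is therefore
\[
\varphi_J\,c_{jk}\,\langle CS+SC,S\rangle=\varphi_J\,c_{jk}\,(p_J+p_{J'}).
\]
Using $c_{kj}=-c_{jk}$, we see that the off-diagonal $S$ contribute
\begin{equation}
2g\sum_Jp_J\sum_{j\in J,\;k\notin J}c_{jk}\,(\varphi_J-\varphi_{J'}).
\label{part2}
\end{equation}
The sum of \eqref{part1} and \eqref{part2} is $4\Phi_{D\varphi}$.
\eop

{\bf Proof of Theorem \ref{interp}.}
Both sides of \eqref{model} are polynomials in $s$ and the $y_i$, so we may take
$s=e^t$ and $y_i>0$. Fix $t$ and $\varphi$. For an arbitrary $g$ the right hand
side of \eqref{divv} has the form $a+gb$, where $a$ and $b$ are $K$-invariant
continuous functions on $\Gr(\Hbbd)$ which do not depend on $g$.

The field $v$ on $\Gr(\Hbbd)$ is $K$-invariant, so its flow $\theta_\tau$ acts on
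$\Xcal$. By \eqref{grad}, its restriction to $\Gr(\Cbbd)$ is the field $v$ of the
complex Grassmannian. Put $a_\tau=\int_0^\tau a\circ\theta_\sigma\,d\sigma$ and
define $b_\tau$ similarly. Proposition \ref{diverg} and Liouville's formula, applied
on each of the two Grassmannians, give
\begin{equation}
\int f\,d\mu_j=\int(f\circ\theta_\tau)\,e^{a_\tau+jb_\tau}\,d\mu_j,\qquad j=1,2,
\label{liouv}
\end{equation}
for every Borel function $f\ge0$ on $\Xcal$. Compare the formula for $f$ and $j=2$
with the formula for $fw$ and $j=1$. It follows that
$w\circ\theta_\tau=e^{b_\tau}w$ almost everywhere. Now \eqref{liouv} with $j=1$ and
$f=w^{g-1}$ reads
\[
N_g=\int e^{a_\tau+gb_\tau}\,w^{g-1}\,d\mu_1.
\]
The functions $a$ and $b$ are bounded and $N_g<\infty$. We can thus differentiate
at $\tau=0$ and get $\int(a+gb)\,w^{g-1}d\mu_1=0$. This is the equation \eqref{KZ}
for
\[
u_t(\varphi)=\frac1{N_g}\int_{\Gr(\Cbbd)}\Phi_\varphi(\Pi,Z(t,\Pi))\,w^{g-1}\,d\Pi.
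\]
The functional $u_t$ is analytic in $t$, and $u_0(f)=f(\by)$ for symmetric $f$.
Since $Z(t,\Pi)$ is similar to $XY$, the Theorem follows from Proposition
\ref{ode}.
\eop

\section{Product formula for the four families}\label{fam}
\noindent
The following Theorem is the main result of the paper. We write
$\Rbbd_+=(0,\infty)$ and $\Tbbd=\{z\in\Cbbd:|z|=1\}$.

\begin{theo}\label{main}
Let $(r,\bm)$ belong to one of the families {\rm(A)--(D)}, and let the points
$\bx$, $\by$ in \eqref{xy} both lie in $\Rbbd_+^n$ or both lie in $\Tbbd^n$. Then
for every $g>0$ there is a probability measure $\mu_{\bx,\by}$ satisfying
\eqref{prod}. It is supported on the compact set of spectra of the matrices
$(1+(s-1)\Pi)Y$, $\Pi\in\Gr(\Cbbd)$, which is contained in $\Rbbd_+^n$ or in
$\Tbbd^n$, respectively.
\end{theo}

In this section we prove the Theorem for the family (A), and for $g>\frac12$ in
the other families. In (B) it suffices to take $r=3$, because $\Omega_\lambda$ is
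homogeneous and dividing $\bx$ by $s$ exchanges $r$ with $n-r$.

We describe coordinates on $\Xcal$ and their distribution for a random
$\Pi\in\Gr(\Fbbd)$, writing $g=g_\Fbbd$. Split the frame $V$ of $\Pi=VV^*$ into
blocks $V_i$ of $m_i$ rows. Each $V_i$ is determined by $V_i^*V_i$ up to a left
unitary factor. In the same way, the upper left corner $H$ of $\Pi$ of size
$k=n-m_l$ determines $\Pi$ up to the action of $U(m_l,\Fbbd)$. We have
$H=U\mathbf tU^*$, where the diagonal matrix $\mathbf t$ has the law
$\Jac_g(n,k,r)$ and $U\in U(k,\Fbbd)$ is random and independent of $\mathbf t$.
\medskip

{\bf Family (A).} Here $k=m_1+1$. The orbit of $H$ under
$U(m_1,\Fbbd)\times U(1,\Fbbd)$ is determined by $\mathbf t$ together with the
squared lengths $\xi_i$ of the projections of the $k$th basis vector on the
eigenspaces of $H$. The $\xi_i$ are independent of $\mathbf t$ and have the law
\eqref{dirichlet}.
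\medskip

{\bf Family (B).} The orbit of $\Pi$ is determined by the $3\times3$ matrices
$A_i=V_i^*V_i$, taken up to simultaneous conjugation. They satisfy
$A_1+A_2+A_3=1$. We make $A_1=\mathbf a$ diagonal. Its law is $\Jac_g(n,3,m_1)$,
and its entries are distinct and smaller than $1$. The last $n-m_1$ rows of $V$
form the product of an independent random frame and $(1-\mathbf a)^{1/2}$. Hence
\begin{equation}
A_2=(1-\mathbf a)^{1/2}\,U\mathbf tU^*\,(1-\mathbf a)^{1/2},
\label{A2}
\end{equation}
where now $\mathbf t$ has the law $\Jac_g(n-m_1,3,m_2)$, the matrix
$U\in U(3,\Fbbd)$ is random, and $\mathbf a$, $\mathbf t$, $U$ are independent.
Since $m_2,m_3\ge2$, the entries of $\mathbf t$ are distinct. Thus $U$ is defined
up to left and right diagonal factors. The coordinates are $\mathbf a$,
$\mathbf t$ and $B_{ij}=|U_{ij}|^2$.
\medskip

{\bf Family (C).} Here $k=3$, and the entries of $\mathbf t$ are distinct because
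$2\le r\le n-2$. Again $U$ is defined up to left and right diagonal factors. The
coordinates are $\mathbf t$ and $B_{ij}=|U_{ij}|^2$.
\medskip

{\bf Family (D).} Here $k=4$, and the entries of $\mathbf t$ are distinct because
$3\le r\le n-3$. The orbit is determined by $\mathbf t$ and the random projection
$P=U^*\diag(1,1,0,0)\,U$, taken up to diagonal conjugation. The range of $P$ meets
$\Fbbd^3\oplus0$ in a line, and so it has an orthonormal basis
\begin{equation}
(\mathbf u_1,\,0),\qquad(\sqrt\xi\,\mathbf u_2,\,\sqrt{1-\xi}\,),
\label{plane}
\end{equation}
where $\mathbf u_1,\mathbf u_2,\mathbf u_3$ is an orthonormal basis of $\Fbbd^3$.
The variable $\xi=1-P_{44}$ has a density proportional to
$\xi^{2g-1}(1-\xi)^{2g-1}$. By invariance, the basis $\mathbf u_i$ can be taken
random and independent of $\xi$. Multiplying a vector $\mathbf u_i$ by a unit
scalar does not change the class of $P$. The coordinates are $\mathbf t$, $\xi$
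and $B_{ij}=|(\mathbf u_i)_j|^2$.
\medskip

By Proposition \ref{uni}, in every family the coordinates separate the
quaternionic orbits outside a set which is null for $\mu_1$ and $\mu_2$. Denote by
$\omega$ all the free coordinates other than $B$. For $g=1$ and $g=2$ the measure
$\mu_g$ is proportional to
\begin{equation}
\rho_0(\omega)\,\rho(\omega)^g\,d\omega\cdot h(B)^{g-3/2}\,dB,
\label{dens}
\end{equation}
the last factor being absent in (A). Here $\rho_0\rho^g$ is a product of densities
\eqref{jacobi} and \eqref{dirichlet}. The positive functions $\rho_0$ and $\rho$ and
their domain do not depend on $g$, and $\rho$ is bounded.

It follows that $\mu_2=w\mu_1$, where $w$ is proportional to $\rho h$, or to $\rho$
in (A). For every $g$ the measure $w^{g-1}\mu_1$ is then proportional to
\eqref{dens}. It is finite for $g>0$ in (A), and for $g>\frac12$ in (B)--(D). In
these ranges Theorem \ref{interp} proves Theorem \ref{main}, and $\mu_{\bx,\by}$ is
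the normalised image of \eqref{dens}.

\section{Small values of $g$}\label{small}
\noindent
In the families (B)--(D) the measure \eqref{dens} has no finite normalisation for
$g\le\frac12$. However, the spectrum of $XY$ does not depend on all four
coordinates of $B$, and one of them can be integrated out before $g$ is lowered.

By homogeneity, we may assume that $y_l=1$. We may also assume that the $y_i$ are
distinct, since Theorem \ref{main} passes to limits in $\by$ by weak compactness.

\begin{prop}\label{direction}
For each $\omega$ there are non-zero vectors $e,f\in\Rbbd^3$, depending measurably
on $\omega$ and satisfying $\sum e_i=\sum f_j=0$, such that the spectrum of $XY$ is
constant on the intersection of $\Bcal$ with every line
\begin{equation}
B_{ij}(\tau)=B_{ij}+\tau e_if_j.
\label{line}
\end{equation}
The restriction of $h$ to such a line has degree at most $3$.
\end{prop}

{\bf Proof.}
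We use complex representatives of the orbits. For diagonal $3\times3$ matrices
$\mathbf d$ and $\mathbf t$ and scalars $u,v$,
\begin{multline}
\det(u+v\mathbf d+U\mathbf tU^*)=\det(u+v\mathbf d)+\det\mathbf t\\
+\sum_{i,j}B_{ij}\Bigl(t_j\prod_{i'\ne i}(u+vd_{i'})+(u+vd_i)\prod_{j'\ne j}t_{j'}\Bigr).
\label{pencil}
\end{multline}
This polynomial is constant along \eqref{line} whenever
\begin{equation}
\sum_ie_i=\sum_ie_id_i=0,\qquad\sum_jf_j=\sum_jf_jt_j=0.
\label{ef}
\end{equation}

In the family (B),
\[
\det(XY-\zeta)=\det(Y-\zeta)\,\det\Bigl(\sum_{i=1}^3\frac{sy_i-\zeta}{y_i-\zeta}\,A_i\Bigr).
\]
By \eqref{A2}, the last determinant is determined by $\mathbf a$ and the
polynomial \eqref{pencil} with $\mathbf d=\mathbf a(1-\mathbf a)^{-1}$. So we may
take any non-zero real solutions of \eqref{ef}.

In the families (C) and (D) let $\mathbf d$ be the inverse of the upper left
$k\times k$ corner of $Y-1$. Write $X(X-\zeta)^{-1}=\gamma+\gamma'\Pi$, where the
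scalars $\gamma,\gamma'$ depend only on $s$ and $\zeta$. Then
\[
\det(XY-\zeta)=\frac{\det(X-\zeta)}{\det\mathbf d}\,\det(\mathbf d+\gamma+\gamma'H),
\]
so the spectrum is determined by the polynomial $\det(u+v\mathbf d+H)$. In (C)
this is \eqref{pencil}. The numbers $d_i=1/(y_i-1)$ are real for
$\by\in\Rbbd_+^n$, and have the real part $-\frac12$ for $\by\in\Tbbd^n$. In both
cases \eqref{ef} has non-zero real solutions.

In (D) the matrix $\mathbf d$ is a combination of $1$ and $\diag(1,1,0,0)$, so it
is enough to keep fixed the polynomial
\[
\det(u+\mathbf t+vP)=\prod_i(u+t_i)+v\sum_iP_{ii}\prod_{i'\ne i}(u+t_{i'})
+v^2\sum_{i<j}p_{ij}\prod_{i'\ne i,j}(u+t_{i'}),
\]
where $p_{ij}$ are the principal minors of $P$. For $\{j,j',j''\}=\{1,2,3\}$ we
read off from \eqref{plane} that
\[
P_{jj}=B_{1j}+\xi B_{2j},\qquad p_{j4}=(1-\xi)B_{1j},\qquad p_{j'j''}=\xi B_{3j}.
\]
Take $e=(\xi,-1,1-\xi)$. Then the diagonal of $P$ is constant along \eqref{line},
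while $p_{j4}$ and $p_{j'j''}$ both vary at the rate $\xi(1-\xi)f_j$. The
coefficient of $v^2$ is constant provided that
\[
\sum_jf_j=\sum_jf_j\,(t_{j'}t_{j''}+t_jt_4)=0,
\]
and these two equations have a non-zero real solution.

Finally, by \eqref{heron}, the coefficient of $\tau^4$ in $h(B(\tau))$ is
\[
e_1^2e_2^2\,(f_1+f_2+f_3)(-f_1+f_2+f_3)(f_1-f_2+f_3)(f_1+f_2-f_3),
\]
which is zero.
\eop

{\bf End of the proof of Theorem \ref{main}.}
For each $\omega$ write $dB=d\ell\,d\tau$, where $\ell$ labels the lines
\eqref{line}. A line meets $\Bcal$ in bounded intervals on which $h$ is positive
and at whose ends $h$ vanishes. By Proposition \ref{direction}, there is at most
one such interval, Proposition \ref{cubic} applies to it, and the spectrum
$\bz=\bz(\omega,\ell)$ of $XY$ is constant on it. The measure
$\nu_{\omega,\ell}$ so obtained depends measurably on $(\omega,\ell)$ by its
construction. For a symmetric polynomial $F$ put
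\begin{equation}
I_F(g)=\int F(\bz(\omega,\ell))\,\bigl(\rho(\omega)u\bigr)^g\;
\frac{\rho_0(\omega)}{u}\,d\nu_{\omega,\ell}(u)\,d\ell\,d\omega.
\label{IF}
\end{equation}
For $g>1$ the formula \eqref{mellin} and the result of Section \ref{fam} give
\begin{equation}
I_{\Omega_\lambda}(g)=\Omega_\lambda(\bx)\,\Omega_\lambda(\by)\,I_1(g).
\label{final}
\end{equation}
Also, by \eqref{mass} and \eqref{mellin},
\begin{equation}
I_1(g)=\mathrm{const}\cdot4^g\,\mathrm{B}(g,g)^2\,\mathrm{B}(g,2g)
\int\rho_0\rho^g\,d\omega,\qquad g>1.
\label{I1}
\end{equation}

The function $\rho u$ is bounded. Thus $I_1$ is the Laplace transform of a
{\it positive} measure on a half-line, in the variable $-\ln(\rho u)$. Landau's
theorem \cite[Ch.~II, Theorem 5b]{Wid} states that the abscissa of convergence of
such a transform, if finite, is a singular point of it. But the right hand side
of \eqref{I1} is holomorphic for $\Re g>0$. Therefore the integral $I_1(g)$
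converges for all $g>0$.

The spectra $\bz(\omega,\ell)$ are bounded, so every $I_F$ converges and is
holomorphic for $\Re g>0$. Both sides of \eqref{final} are then analytic on
$0<g<\infty$, and \eqref{final} holds there. The image of the measure in
\eqref{IF} under $\bz$, divided by $I_1(g)$, is the required $\mu_{\bx,\by}$.
\eop

\section{Bessel functions and sums of matrices}\label{bessel}
\noindent
The multivariate Bessel function $J_\kappa(\mathbf a)$ with the parameter $g$ is
entire in $(\kappa,\mathbf a)\in\Cbbd^n\times\Cbbd^n$. For
$\kappa_1\ge\dots\ge\kappa_n\ge0$ it is given by the limit \cite[Sec.~4]{OO}
\begin{equation}
J_\kappa(\mathbf a)=\lim_{\varepsilon\downarrow0}
\Omega_{[\kappa/\varepsilon]}(e^{\varepsilon a_1},\dots,e^{\varepsilon a_n}),
\label{limit}
\end{equation}
which is locally uniform in $\mathbf a$. The next Theorem says that the
$\beta$-sum of two spectra from our families is a probability measure.

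\begin{theo}\label{sum}
Let $(r,\bm)$ belong to one of the families {\rm(A)--(D)}. Let
$\mathbf a\in\Rbbd^n$ be constant on two blocks of sizes $r$ and $n-r$, and let
$\mathbf b\in\Rbbd^n$ be constant on blocks of sizes $m_1,\dots,m_l$. Then for
every $g>0$ there is a compactly supported probability measure $\sigma$ on
$\Rbbd^n$ such that
\begin{equation}
J_\kappa(\mathbf a)\,J_\kappa(\mathbf b)=\int J_\kappa(\mathbf c)\,d\sigma(\mathbf c)
\qquad\forall\kappa\in\Cbbd^n.
\label{prodB}
\end{equation}
\end{theo}

{\bf Proof.}
By homogeneity, Theorem \ref{main} applies to $\bx=e^{\varepsilon\mathbf a}$ and
$\by=e^{\varepsilon\mathbf b}$. On the support of $\mu_{\bx,\by}$ the numbers
$c_i=\varepsilon^{-1}\ln z_i$ satisfy $|c_i|\le\max_j|a_j|+\max_j|b_j|$. Let
$\sigma$ be a weak limit point of the laws of $\mathbf c$ as
$\varepsilon\downarrow0$. Then \eqref{prod} and \eqref{limit} give \eqref{prodB}
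for $\kappa_1\ge\dots\ge\kappa_n\ge0$, and the formula extends to all $\kappa$ by
analyticity.
\eop

\section{Concluding remarks}\label{discuss}
\noindent
The hypothesis of Theorem \ref{interp} means, in particular, that almost every
quaternionic projection is $K$-conjugate to a complex one. The directions of $K$
transversal to its complex subgroup have the dimension $\sum_im_i(m_i+1)$, and
$\Gr(\Cbbd)$ has the codimension $2r(n-r)$ in $\Gr(\Hbbd)$. Hence the hypothesis
forces
\[
\sum_im_i(m_i+1)\ge2r(n-r).
\]
For $\by$ with distinct entries this fails as soon as $n\ge5$ and
$2\le r\le n-2$. The measures $\mu_1$ and $\mu_2$ are then mutually singular, and
our argument gives no information. Proposition \ref{ode} holds without any
restriction on $\bm$, so the conjecture for two-valued $\bx$ is a question about
the solutions of the single equation \eqref{KZ}.

Notice also that the same multiplicities are distinguished in the
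Deligne--Simpson problem. The family (A) contains Simpson's even and odd rigid
series \cite{Sim}. The case $n=4$ of (C) and the case $n=6$ of (B) correspond to the
affine diagrams $E_7^{(1)}$ and $E_8^{(1)}$. It would be interesting to find the
analogues of \eqref{model} and of Proposition \ref{cubic} for Macdonald
polynomials.

\end{document}
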